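\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\pa{\partial}
\def\e{\epsilon}

\begin{document}
\title{\Large\bf A short proof of convergence for prescribed scalar curvature plus mean curvature flows in the negative case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ho and Sun proved long time existence and convergence of a conformal flow which prescribes negative scalar curvature and negative boundary mean curvature. They assumed that the conformal invariant $Q(M,\pa M)$ is negative and finite and that the initial energy is negative. We give a short proof which needs only $Y(M,\pa M)<0$, applies to every smooth initial metric, and yields exponential convergence to a limit that is unique up to scaling. We first find a stationary metric by direct minimization and then use it as the background metric. The estimates reduce to the maximum principle, the Poincar\'e inequality and one Gronwall inequality.

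\medskip
\noindent{\bf 2020 MSC:} Primary 53E99, 53C21; Secondary 35B50, 35K59.
\end{abstract}

\section{Introduction}

The Yamabe flow deforms a metric on a closed manifold, within its conformal class, towards one of constant scalar curvature. Ye \cite{Ye} proved its convergence when the Yamabe constant is nonpositive; for the positive case see \cite{SS,Br05}. Flows which prescribe a nonconstant curvature in the negative case were studied by Chen-Ho \cite{CH} and Amacha-Regbaoui \cite{AR}. On manifolds with boundary, conformal flows were introduced by Brendle \cite{Br02a,Br02b}. This paper concerns the flow of Chen, Ho and Sun \cite{CHS}, in which the interior is driven by the scalar curvature and the boundary by the mean curvature.

Throughout, $(\bar M,g_0)$ is a smooth compact connected Riemannian manifold of dimension $n\geq3$, with interior $M$ and nonempty boundary $\pa M$. We fix negative functions $f\in C^\infty(\bar M)$ and $h\in C^\infty(\pa M)$, and constants $a,b>0$. Put $c_n=\frac{4(n-1)}{n-2}$ and
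$$L_g=-c_n\Delta_g+R_g,\qquad B_g=\frac{\pa}{\pa\nu_g}+\frac{n-2}{2}h_g,$$
where $R_g$ is the scalar curvature, $h_g$ the mean curvature and $\nu_g$ the outward unit normal. For $g=u^{\frac4{n-2}}g_0$ these operators transform by
\begin{equation}\label{cov}
L_{g_0}(u\phi)=u^{\frac{n+2}{n-2}}L_g\phi,\qquad B_{g_0}(u\phi)=u^{\frac n{n-2}}B_g\phi .
\end{equation}
The quantities
\begin{align*}
E[u]&=\int_M(c_n|\nabla u|^2+R_{g_0}u^2)\,d\mu_{g_0}+2(n-1)\int_{\pa M}h_{g_0}u^2\,d\sigma_{g_0},\\
N[u]&=a\Big(\int_M|f||u|^{\frac{2n}{n-2}}d\mu_{g_0}\Big)^{\frac{n-2}n}
+2(n-1)b\Big(\int_{\pa M}|h||u|^{\frac{2(n-1)}{n-2}}d\sigma_{g_0}\Big)^{\frac{n-2}{n-1}}
\end{align*}
depend only on the metric $g$. The conformal invariants $Y(M,\pa M)$ and $Q(M,\pa M)$ are the infima over $g\in[g_0]$ of $E[u]/\mu_g(M)^{\frac{n-2}n}$ and $E[u]/\sigma_g(\pa M)^{\frac{n-2}{n-1}}$. Each is negative exactly when $E$ takes a negative value, but $Q(M,\pa M)$ may be $-\infty$.

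The first result of \cite{CHS} is the following; its uniqueness part is due to Escobar \cite{Es}.

\begin{theorem}\label{thm1}
If $Y(M,\pa M)<0$, then exactly one metric $g\in[g_0]$ has $R_g=f$ and $h_g=h$.
\end{theorem}

We obtain it in Section \ref{S2} by a minimization without constraint, which also produces a stationary metric for the flow. Variational methods are well known in this setting: see Rauzy \cite{Ra} for closed manifolds, and Sicca-Tsogtgerel \cite{ST} for nonpositive $f$ and $h$.

The flow of \cite{CHS} for $g(t)=u(t)^{\frac4{n-2}}g_0$ is
\begin{equation}\label{flow}
\begin{cases}
\pa_tg=(\alpha f^{-1}R_g-\lambda)g&\text{in }M,\\
\pa_tg=(\beta h^{-1}h_g-\lambda)g&\text{on }\pa M,\\
u(0)=u_0,
\end{cases}
\end{equation}
where
\begin{equation}\label{abl}
\alpha=\frac1a\Big(\int_M|f|\,d\mu_g\Big)^{\frac2n},\qquad
\beta=\frac1b\Big(\int_{\pa M}|h|\,d\sigma_g\Big)^{\frac1{n-1}},\qquad
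\lambda=-\frac{E[u]}{N[u]}.
\end{equation}

\begin{theorem}\label{thm2}
Suppose $Y(M,\pa M)<0$. For every positive $u_0\in C^\infty(\bar M)$, the flow \eqref{flow} has a solution for all $t\geq0$. It is H\"older continuous up to $t=0$, smooth for $t>0$, and unique in the class \eqref{class} below. As $t\to\infty$, $g(t)$ converges exponentially in every $C^k(\bar M)$ to a smooth metric $g_\infty\in[g_0]$ with
$$R_{g_\infty}=\frac{\lambda_\infty}{\alpha_\infty}f,\qquad h_{g_\infty}=\frac{\lambda_\infty}{\beta_\infty}h,$$
where $\alpha_\infty,\beta_\infty,\lambda_\infty>0$ are the limits of $\alpha,\beta,\lambda$. Up to a constant factor, $g_\infty$ does not depend on $u_0$.
\end{theorem}

This contains the main theorem of \cite{CHS}, Theorem 1.2 there, which gives convergence when $-\infty<Q(M,\pa M)<0$ and $E[u_0]<0$. The proof in \cite{CHS} is the only earlier one we know. It builds short time solutions from half-space estimates, shows that the speed tends to zero in every $L^p$ by three inductions on $p$, applies parabolic regularity theory, and concludes with the \L ojasiewicz-Simon inequality.

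Our proof, in Sections \ref{S3}--\ref{S6}, runs as follows. We put one measure on $M\cup\pa M$, so that \eqref{flow} becomes a single equation, and we take a stationary metric as background. The nonlocal factors $\alpha$ and $\beta$ then work in our favour at the extrema of $u$, and $\max u/\min u$ is nonincreasing. The Poincar\'e inequality gives exponential decay of the energy, before any curvature estimate is known. The limit is thus already identified, and only a bound for the curvature in one $L^p$ space remains to be proved. It follows from one differential inequality, used at three exponents. Besides linear elliptic theory, we quote two abstract theorems, stated in Section \ref{S4}, and we use them only for short time existence.

Several ingredients have earlier sources. Comparing $\max u$ with $\min u$ is Ye's method \cite{Ye} for the Yamabe flow. Integral curvature estimates starting at $p=\frac n2$ come from \cite{SS,Br05}. The evolution equations, the second threshold $p=n-1$, the one-sided curvature bound and the H\"older argument behind \eqref{gap} all appear in some form in \cite[Sections 3 and 6]{CHS}. Treating a dynamic boundary condition in $L^p(M)\times L^p(\pa M)$ is also an established technique; see \cite{EMR}.

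\section{Proof of Theorem \ref{thm1}}\label{S2}

We call $M$ and $\pa M$ the two \emph{pieces} of $\bar M$, and allow a function to have a different formula on each. For $g\in[g_0]$, with $\alpha,\beta$ as in \eqref{abl}, define
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
 & q & dm_g & w_g & A_g\phi\\ \hline
\text{in }M&\frac{2n}{n-2}&\alpha^{-1}|f|\,d\mu_g&\alpha f^{-1}R_g&-c_n\alpha|f|^{-1}\Delta_g\phi\\
\text{on }\pa M&\frac{2(n-1)}{n-2}&2(n-1)\beta^{-1}|h|\,d\sigma_g&\beta h^{-1}h_g&\frac2{n-2}\beta|h|^{-1}\frac{\pa\phi}{\pa\nu_g}
\end{array}$$
We write $m_0,w_0,A_0$ when $g=g_0$. Integrals with no indicated domain are over $\bar M$, Sobolev norms refer to $g_0$, and functions in $H^1(M)$ are defined on $\pa M$ by their traces. The definitions and Green's formula give
\begin{equation}\label{green}
N[u]=\int dm_g,\qquad E[u]=-\int w_g\,dm_g,\qquad
\int\psi A_g\phi\,dm_g=c_n\int_M\langle\nabla\phi,\nabla\psi\rangle_g\,d\mu_g .
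\end{equation}
The last identity defines $A_g$ weakly on $H^1$. For smooth $\phi$,
\begin{equation}\label{mp}
A_g\phi\geq0\quad\text{at every maximum point of $\phi$ in }\bar M,
\end{equation}
on whichever piece that point lies.

The operator $G=(1+A_0)^{-1}$ solves a coercive Robin problem with smooth coefficients. By linear elliptic theory, for $2\leq p<\infty$ and $k\geq1$ it is bounded as a map
\begin{equation}\label{ell}
L^p(m_0)\to W^{1,p}(M),\qquad W^{k,p}(M)\times W^{k-1/p,p}(\pa M)\to W^{k+1,p}(M).
\end{equation}
Since $H^1$ embeds compactly in $L^2(m_0)$, for every $\e>0$ we have
\begin{equation}\label{ehr}
\|\phi\|_{L^2(m_0)}^2\leq\e\|\phi\|_{H^1}^2+C_\e\|\phi\|_{L^1(m_0)}^2 .
\end{equation}

\begin{lemma}\label{exist}
If $Y(M,\pa M)<0$, then $[g_0]$ contains a metric $g$ with $R_g=f$ and $h_g=h$, and a metric $g_*$ for which $w_{g_*}$ is a positive constant on $\bar M$.
\end{lemma}

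\begin{proof}
We minimize $E+P$ on $H^1(M)$, where $P$ is either of
$$P_1[u]=\frac{n-2}n\int_M|f||u|^q\,d\mu_{g_0}+2(n-2)\int_{\pa M}|h||u|^q\,d\sigma_{g_0},\qquad P_2[u]=\frac12N[u]^2.$$
By H\"older's and Young's inequalities, $P[u]\geq\Lambda\|u\|^2_{L^2(m_0)}-C_\Lambda$ for every $\Lambda>0$, so $E+P$ is coercive. It is weakly lower semicontinuous, because $P$ is convex and continuous and the lower order terms of $E$ are weakly continuous. Its infimum is negative, because $E[\phi]<0$ for some $\phi$ while $P[\e\phi]=o(\e^2)$. So there is a minimizer $u\not\equiv0$, and passing to $|u|$ we may assume $u\geq0$. It solves weakly
\begin{equation}\label{EL}
L_{g_0}u=s_1fu^{q-1}\ \text{ in }M,\qquad B_{g_0}u=\tfrac{n-2}2s_2hu^{q-1}\ \text{ on }\pa M .
\end{equation}
Here $(s_1,s_2)=(1,1)$ for $P_1$. For $P_2$ we have $(s_1,s_2)=(N[u]/\alpha,N[u]/\beta)$, with $s_2$ read as $0$ if the trace of $u$ vanishes.

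The right sides of \eqref{EL} are nonpositive, so $(1+A_0)u\leq Cu$ weakly, and $0\leq u\leq CGu$ by the weak maximum principle. For $p\geq2$ we have $W^{1,p}(M)\subset L^{p(n-1)/(n-2)}(m_0)$, so repeated use of \eqref{ell} puts $u$ in $L^p(m_0)$ for all $p<\infty$. Now \eqref{EL} and \eqref{ell} give $u\in W^{2,p}$ for all $p<\infty$, and Schauder theory gives $u\in C^2(\bar M)$. By the strong maximum principle and Hopf's lemma, $u>0$ on $\bar M$, and hence $u$ is smooth. By \eqref{cov}, the metric $u^{\frac4{n-2}}g_0$ has curvatures $f$ and $h$ in the first case, and has $w\equiv N[u]>0$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Only uniqueness remains. If $g_0$ and $u^{\frac4{n-2}}g_0$ are both solutions, then $A_0u=w_0(u-u^{q-1})$ with $w_0>0$. Applying \eqref{mp} to $\pm u$ gives $\max u\leq1\leq\min u$.
\end{proof}

\section{Flow equations in a stationary background}\label{S3}

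Neither the flow nor its solutions $g(t)$ depend on the background metric, and $w_g$ and $\lambda$ are unchanged when $g$ is multiplied by a constant. From now on we take $g_0$ to be a multiple of $g_*$, and we rescale the initial metric, so that
$$w_0\equiv\lambda_*>0,\qquad m_0(\bar M)=1,\qquad N[u_0]=1 .$$
For $g=u^{\frac4{n-2}}g_0$ we abbreviate $m=m_g$ and $w=w_g$. On each piece $S$ put
$$\hat u=\Big(\frac1{m_0(S)}\int_S|u|^q\,dm_0\Big)^{1/q},\qquad
\rho=\rho(u)=\Big(\frac u{\hat u}\Big)^{q-2},\qquad
\bar w=\frac1{m(S)}\int_Sw\,dm .$$
Then $\hat u^{q-2}$ equals $\alpha(g)/\alpha(g_0)$ in $M$ and $\beta(g)/\beta(g_0)$ on $\pa M$. Also $A_g-w$ equals $\alpha|f|^{-1}L_g$ in $M$ and $\frac2{n-2}\beta|h|^{-1}B_g$ on $\pa M$. With \eqref{cov} this gives
\begin{equation}\label{cov2}
dm=\rho u^2\,dm_0,\qquad (A_0-\lambda_*)(u\phi)=\rho u\,(A_g-w)\phi .
\end{equation}
Taking $\phi=1$, we get
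\begin{equation}\label{w}
\rho w=\lambda_*-\frac{A_0u}u .
\end{equation}
H\"older's inequality on each piece shows that
\begin{equation}\label{holder}
\int\rho\,dm_0\leq1,\qquad\int u^2\,dm_0\leq\int\hat u^2\,dm_0=N[u].
\end{equation}
Since $E[u]=c_n\|\nabla u\|_{L^2}^2-\lambda_*\int u^2dm_0$, it follows that
\begin{equation}\label{gap}
E[u]+\lambda_*N[u]\geq c_n\|\nabla u\|_{L^2}^2\qquad\text{for all }u\in H^1(M).
\end{equation}

Using $\frac{n-2}4t$ as the new time variable, we write \eqref{flow} as
\begin{equation}\label{flowu}
u_t=(w-\lambda)u\quad\text{on }\bar M .
\end{equation}
In particular, along a smooth solution $w=\lambda+u_t/u$ is smooth on all of $\bar M$.

\begin{lemma}\label{evol}
Along a smooth positive solution of \eqref{flowu},
\begin{align}
\pa_t\,dm&=\big[(q-2)(w-\bar w)+2(w-\lambda)\big]\,dm,\label{mt}\\
w_t&=-A_gw-(q-2)\,w\,(w-\bar w).\label{wt}
\end{align}
Moreover $N[u]$ is constant, and if $N[u]=1$ then $\lambda'=2\int(w-\lambda)^2dm$.
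\end{lemma}

\begin{proof}
We have $\pa_t\log\hat u=\bar w-\lambda$, so $\pa_t\log\rho=(q-2)(w-\bar w)$. This gives \eqref{mt}. Differentiating $\rho uw=-(A_0-\lambda_*)u$ and using \eqref{cov2} with $\phi=w-\lambda$, we find
$$w_t+w\big[(q-2)(w-\bar w)+w-\lambda\big]=-A_gw+w(w-\lambda),$$
which is \eqref{wt}. By \eqref{green} we have $\int(w-\lambda)dm=0$, so \eqref{mt} shows that $N[u]$ is constant. Finally,
$$\frac d{dt}E[u]=2\int u_t(A_0-\lambda_*)u\,dm_0=-2\int(w-\lambda)w\,dm=-2\int(w-\lambda)^2dm,$$
and $\lambda=-E[u]$ when $N[u]=1$.
\end{proof}

\section{Short time existence and smoothing}\label{S4}

Let $X_1\subset X_0$ be a dense continuous inclusion of Banach spaces, and let $1<r<\infty$. Let $X=(X_0,X_1)_{1-1/r,r}$ be the real interpolation space, and put
\begin{equation}\label{class}
\mathbb E_T=W^{1,r}(0,T;X_0)\cap L^r(0,T;X_1)\subset C([0,T];X).
\end{equation}
An operator $\mathcal A\in\mathcal L(X_1,X_0)$ has \emph{maximal regularity} if, for $T<\infty$, $\pa_t+\mathcal A$ is an isomorphism from $\{\phi\in\mathbb E_T:\phi(0)=0\}$ onto $L^r(0,T;X_0)$. We quote two results.

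\begin{itemize}
\item[(A)] (Lamberton \cite{La}.) Let $\mathcal A$ be the self-adjoint operator of a symmetric Dirichlet form on a finite measure space. Then its realization in $X_0=L^r$, with $X_1$ its domain, has maximal regularity.

\item[(B)] (Cl\'ement-Li, Pr\"uss; see \cite[Theorem 2.1 and Remark 2.3]{KPW}.) Let $V\subset X$ be open and let $(\mathcal A,\mathcal F):V\to\mathcal L(X_1,X_0)\times X_0$ be locally Lipschitz. Suppose $v_0\in V$ and $\mathcal A(v_0)$ has maximal regularity. Then there are $\delta>0$ and a neighbourhood $U$ of $v_0$ such that, for each $v\in U$, the problem
$$u_t+\mathcal A(u)u=\mathcal F(u),\qquad u(0)=v$$
has a unique solution $u(\cdot\,;v)\in\mathbb E_\delta\cap C([0,\delta];V)$. The map $v\mapsto u(\cdot\,;v)\in\mathbb E_\delta$ is Lipschitz.
\end{itemize}

We take $r=2n$, $X_0=L^r(m_0)$, and $X_1=\{u\in H^1\cap X_0:A_0u\in X_0\}$ with the graph norm. By \eqref{ell}, $C^\infty(\bar M)\subset X_1\subset W^{1,r}(M)$. So $X_1$ is dense and compactly embedded in $X_0$, and by interpolation it is compactly embedded in $X$. The Gagliardo-Nirenberg inequality and \eqref{green} give
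$$\|u\|_{C(\bar M)}+\|u\|_{H^1}\leq C\|u\|_{X_0}^{1/2}\|u\|_{X_1}^{1/2}.$$
As $1-\frac1r>\frac12$, this implies that $X$ embeds in $C(\bar M)\cap H^1$. Let $V=\{u\in X:\min u>0\}$.

\begin{proposition}\label{local}
Each $v_0\in V$ has a neighbourhood $U$ and a time $\delta>0$ such that, for $v\in U$, \eqref{flowu} has a unique positive solution $u(\cdot\,;v)\in\mathbb E_\delta$ starting at $v$. For every $k$, the map $(t,v)\mapsto u(t;v)$ is smooth from $(0,\delta)\times U$ to $C^k(\bar M)$.
\end{proposition}

\begin{proof}
By \eqref{w}, equation \eqref{flowu} has the form in (B), with
$$\mathcal A(u)=\rho(u)^{-1}A_0,\qquad\mathcal F(u)=\big(\lambda_*\rho(u)^{-1}-\lambda(u)\big)u.$$
These maps are smooth on $V$, because $X\subset C(\bar M)\cap H^1$. The form $c_n\int_M|\nabla\phi|^2d\mu_{g_0}$ with domain $H^1$ is a Dirichlet form on $L^2(\rho(v_0)m_0)$, and its operator is $\mathcal A(v_0)$. Since $\rho(v_0)$ lies between two positive constants, the realization of this operator in $L^r$ has domain $X_1$. Thus (A) and (B) give existence and uniqueness.

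For smoothness we use Angenent's parameter trick \cite{An}. Fix $T<\delta$. For $\tau$ near $1$, the function $y=u(\tau\,\cdot\,;v)\in\mathbb E_T$ is the unique zero of
$$y\mapsto\big(y_t+\tau\mathcal A(y)y-\tau\mathcal F(y),\ y(0)-v\big),$$
and this expression is smooth in $(\tau,v,y)$. At $\tau=1$, on functions vanishing at $t=0$, the $y$-derivative of the first component differs from $\pa_t+\mathcal A(v_0)$ by an operator of norm at most
$$C\Big(\sup_{[0,\delta]}\|u-v_0\|_X+\|u\|_{L^r(0,\delta;X_1)}+\delta^{1/r}\Big).$$
Both $C$ and the norm of $(\pa_t+\mathcal A(v_0))^{-1}$ are bounded independently of $T$. After shrinking $\delta$ and $U$, the derivative is therefore invertible. Applying the implicit function theorem and evaluating at time $T$, we see that $(t,v)\mapsto u(t;v)$ is smooth with values in $X$.

Finally, write the equation as
$$u=G\big[(1+\lambda_*)u-\rho(u)\,(u_t+\lambda(u)u)\big].$$
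If $u$ is a smooth function of $(t,v)$ with values in some Banach space, then so is $u_t$. By \eqref{ell}, $u$ is thus smooth with values in $W^{1,r}$. Since $r>n$, each $W^{k,r}$ with $k\geq1$ is an algebra, and \eqref{ell} improves $W^{k,r}$ to $W^{k+1,r}$ in the same way.
\end{proof}

From now on $u$ is the solution starting at $u_0$, on its maximal interval $[0,T)$. It is smooth for $t>0$, and continuous in $C(\bar M)\cap H^1$ up to $t=0$. It is also H\"older continuous up to $t=0$, since it lies in $W^{1,2n}(M\times(0,\delta))$. By Lemma \ref{evol} and \eqref{gap},
$$N[u(t)]=1,\qquad\lambda(0)\leq\lambda(t)\leq\lambda_*.$$
The positive constants $c$ and $C$ below may depend on $u_0$, but not on $t$.

\section{Bounds of the conformal factor and decay of the energy}\label{S5}

\begin{lemma}\label{bounds}
Let $K=\max u_0/\min u_0$. Then $K^{-1}\leq u\leq K$ on $\bar M\times[0,T)$. Moreover, $\max w$ is nonincreasing on $(0,T)$.
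\end{lemma}

\begin{proof}
At a maximum point of $u(t)$ we have $A_0u\geq0$ and $\rho\geq1$, so $w\leq\lambda_*$ by \eqref{w}. At a minimum point we have $A_0u\leq0$ and $\rho\leq1$, so $w\geq\lambda_*$. Recall that the spatial maximum of a smooth function is locally Lipschitz in $t$, and that its derivative is almost everywhere the time derivative at a maximum point. Hence \eqref{flowu} gives
$$\frac d{dt}\log\frac{\max u}{\min u}\leq(\lambda_*-\lambda)-(\lambda_*-\lambda)=0\quad\text{a.e.}$$
Since $\int\hat u^2dm_0=1$, we also have
\begin{equation}\label{one}
\min u\leq1\leq\max u,
\end{equation}
and the first assertion follows. At a maximum point of $w$ we have $w\geq\lambda_*>0$, $w\geq\bar w$ and $A_gw\geq0$. So $w_t\leq0$ there by \eqref{wt}, which proves the second.
\end{proof}

Thus $g(t)$ and $m$ are uniformly comparable to $g_0$ and $m_0$. We use this without further mention.

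\begin{lemma}\label{decay}
We have $c_n\|\nabla u\|_{L^2}^2\leq\lambda_*-\lambda\leq Ce^{-ct}$. The function $\eta(t)=m_0(\{w(t)<0\})$ is integrable on $(0,T)$.
\end{lemma}

\begin{proof}
The first inequality is \eqref{gap}. Integrating \eqref{w} gives
$$\int\rho w\,dm_0=\lambda_*+c_n\|\nabla\log u\|_{L^2}^2\geq\lambda_*.$$
Let $\lambda_+=\max\{\lambda,0\}$ and $\ell=\int u^{-2}dm_0$. By \eqref{holder} and $\int(w-\lambda)dm=0$,
$$\lambda_*-\lambda_+\leq\int(w-\lambda)\rho\,dm_0=\int(w-\lambda)(u^{-2}-\ell)\,dm
\leq C\sqrt{\lambda'}\,\|\nabla u\|_{L^2}\leq C\sqrt{\lambda'}\sqrt{\lambda_*-\lambda},$$
where we used the Cauchy-Schwarz, trace and Poincar\'e inequalities. Since $\lambda\geq\lambda(0)$ and $\lambda_*>0$, we have $\lambda_*-\lambda\leq C(\lambda_*-\lambda_+)$. Therefore $\lambda_*-\lambda\leq C\lambda'$, which gives the exponential decay. Finally, Chebyshev's inequality yields
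$$\eta\leq C\int(w-\lambda_*)^2dm=C\Big(\frac{\lambda'}2+(\lambda_*-\lambda)^2\Big),$$
and the right side is integrable.
\end{proof}

\section{Long time existence and exponential convergence}\label{S6}

Fix $t_0\in(0,T)$.

\begin{lemma}\label{Lp}
The norm $\|w(t)\|_{L^{2n}(m_0)}$ is bounded on $[t_0,T)$.
\end{lemma}

\begin{proof}
By Lemma \ref{bounds}, $w\leq C$ on $[t_0,T)$, so it suffices to bound $z=\max\{-w,0\}$. For $p>1$ put
$$Z_p=\int z^p\,dm,\qquad D_p=\|z^{p/2}\|_{H^1}^2 ,$$
and allow constants to depend on $p$. Let $\kappa=q/(q-2)$, which equals $\frac n2$ in $M$ and $n-1$ on $\pa M$. From \eqref{mt} and \eqref{wt},
$$Z_p'=p\int z^{p-1}A_gw\,dm+\int(q-2)(p-\kappa)z^{p+1}dm+\int\big[(p-1)(q-2)\bar w-2\lambda\big]z^p\,dm .$$

By \eqref{green}, the first term equals
$$-\frac{4c_n(p-1)}p\int_M|\nabla z^{p/2}|_g^2\,d\mu_g\leq-cD_p+CZ_p.$$
(If $p<2$, use the test function $(z+\e)^{p-1}$ and let $\e\to0$. Monotone convergence also shows that $z^{p/2}\in H^1$.) The third term is at most $CZ_p$, because $\bar w\leq C$ and $\lambda\geq\lambda(0)$. Since $z$ vanishes outside a set of $m_0$-measure $\eta$, inequality \eqref{ehr} for $z^{p/2}$ and the Cauchy-Schwarz inequality give
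$$Z_p\leq\e D_p+C_\e\,\eta\,Z_p.$$

In the second term, a piece with $\kappa\geq p$ contributes a nonpositive amount. On a piece $S$ with $\kappa<p$ we use $\frac2q+\frac1\kappa=1$ and the embedding $H^1\subset L^q(S)$. The inequalities of H\"older and Young give
\begin{align*}
\int_Sz^{p+1}dm_0&\leq\|z^{\kappa/2}\|_{L^q(S)}^{2/\kappa}\,\|z^{p/2}\|_{L^2(S)}^{2/\kappa}\,\|z^{p/2}\|_{L^q(S)}^{2-2/\kappa}\\
&\leq C(D_\kappa Z_p)^{1/\kappa}D_p^{1-1/\kappa}\leq\e D_p+C_\e D_\kappa Z_p .
\end{align*}
Choosing $\e$ small, we arrive at
\begin{equation}\label{gron}
Z_p'+cD_p\leq C\Big(\eta+\sum_{\kappa\in\{n/2,\,n-1\},\ \kappa<p}D_\kappa\Big)Z_p .
\end{equation}

If the bracket is integrable on $[t_0,T)$, Gronwall's lemma shows that $Z_p$ is bounded, and then \eqref{gron} shows that $D_p$ is integrable. Apply this for $p=\frac n2$, $p=n-1$ and $p=2n$ in turn. The brackets are
$$\eta,\qquad\eta+D_{n/2},\qquad\eta+D_{n/2}+D_{n-1}.$$
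The first is integrable by Lemma \ref{decay}, and each of the others by the preceding steps. Hence $Z_{2n}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{w}, $A_0u=(\lambda_*-\rho w)u$. Lemmas \ref{bounds} and \ref{Lp} show that $\{u(t):t_0\leq t<T\}$ is bounded in $X_1$ and bounded below by $K^{-1}$. It therefore lies in a compact set $\mathcal K\subset V$. Cover $\mathcal K$ by finitely many of the neighbourhoods in Proposition \ref{local}. We obtain $\delta>0$ such that every solution starting in $\mathcal K$ exists beyond time $\delta$, and $v\mapsto u(\delta;v)$ is continuous from $\mathcal K$ to each $C^k(\bar M)$. Hence $T=\infty$, and $u(t)$ is bounded in each $C^k(\bar M)$ for $t\geq t_0+\delta$.

Interpolating between these bounds and Lemma \ref{decay}, we see that $\nabla u\to0$ exponentially in every $C^k$. By \eqref{one}, the same holds for $u-1$. So $g(t)$ converges exponentially to the background metric, which is a multiple of $g_*$. Consequently $\alpha$ and $\beta$ have positive limits, and $\lambda\to\lambda_*>0$. The identity $w_0\equiv\lambda_*$ is the asserted pair of curvature equations.
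\end{proof}

\section{Application to minimizers}

The variational conclusions of \cite[Section 7]{CHS} also follow, with no finiteness assumption on $Q(M,\pa M)$ and with explicit values of $a$ and $b$.

\begin{corollary}
Suppose $Y(M,\pa M)<0$. For any $a,b>0$, the minimizers of $E/N$ on $H^1(M)\setminus\{0\}$ are exactly the nonzero multiples of the conformal factor of $g_\infty$. If $g$ is the metric of Theorem \ref{thm1} and
$$a=\Big(\int_M|f|\,d\mu_g\Big)^{\frac2n},\qquad b=\Big(\int_{\pa M}|h|\,d\sigma_g\Big)^{\frac1{n-1}},$$
then $g_\infty$ is a constant multiple of $g$.
\end{corollary}

\begin{proof}
In the background of Section \ref{S3}, \eqref{gap} gives $E/N\geq-\lambda_*$, with equality exactly for the nonzero constants. For the stated $a$ and $b$, the metric $g$ has $\alpha=\beta=1$ and so $w_g\equiv1$. It may therefore be chosen as $g_*$.
\end{proof}

\end{document}
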